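\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\spt}{\operatorname{spt}}

\title[Quadratic decay and uniform positivity]
{Quadratic Scalar Curvature Decay and Uniform Positivity: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M^n,g)$, $n\ge3$, be complete, connected and noncompact, with positive
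scalar curvature whose asymptotic quadratic coefficient exceeds $(n-1)/n$.
A theorem of Wang and Zhu provides a complete metric on $M$ with scalar
curvature at least one. We give a short proof, which simplifies their graph
construction in two ways. One pointwise inequality for ordinary graphs
replaces the weighted geometry, and one application of the maximum principle
on closed manifolds replaces the local gradient estimate.
\end{abstract}

\maketitle

\section{Introduction}

Compactness makes positive scalar curvature uniformly positive. Without
compactness the scalar curvature may tend to zero at infinity, and on some
manifolds no other choice of complete metric avoids this.

\begin{question}
Which rates of scalar curvature decay can always be removed by passing to
another complete metric?
\end{question}

For a complete, connected, noncompact manifold $(M^n,g)$ with $R_g>0$, let $r$
be the distance from a fixed point, and put
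$$
 \mathcal C_\infty(g)=\liminf_{r(x)\to\infty}r(x)^2R_g(x).
$$
The second half of Gromov's critical rate of decay conjecture
\cite[Section~3.6.1]{Gromov2023} proposes an answer in terms of this number.

\begin{conjecture}[Gromov]
In each dimension $n\ge3$ there is a threshold $C_n$ such that, for orientable
$M$, the inequality $\mathcal C_\infty(g)>C_n$ guarantees a complete metric of
uniformly positive scalar curvature on $M$.
\end{conjecture}

Chen \cite{Chen} settled dimension three and predicted $C_n=(n-1)/n$. Wang and
Zhu proved this for orientable manifolds with $4\le n\le7$
\cite[Theorem~1.3]{WZ1}, and later in general \cite[Theorem~1.1]{WZ2}. Our
purpose is to give a simpler proof of the general statement.

\begin{theorem}[Wang--Zhu]\label{thm:main}
Let $(M^n,g)$ be a complete, connected, noncompact Riemannian manifold with
$n\ge3$, $R_g>0$ and
$$
 \mathcal C_\infty(g)>\frac{n-1}{n}.
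$$
Then there is a complete smooth metric $\bar g$ on $M$ with $R_{\bar g}\ge1$.
\end{theorem}

\begin{remark}
As noted in \cite{WZ1,WZ2}, the conclusion can fail when
$\mathcal C_\infty(g)=(n-1)/n$. The example is Chen's metric on
$\R^2\times T^{n-2}$; see \cite[Section~2]{Chen} and
\cite[p.~648]{Gromov2018}.
\end{remark}

\subsection*{Background and related work}

In dimension three the known route was topological. Balacheff, Gil Moreno de
Mora Sard\`a and Sabourau \cite{BGS} obtained a connected sum decomposition
when $\mathcal C_\infty(g)>64\pi^2$, and Chen \cite{Chen} reached the
threshold $2/3$ by means of $\mu$-bubbles. The proof in \cite{WZ1} cuts $M$
along Chen's $\mu$-bubbles. It treats the resulting blocks with $BV$
calibrations and the extension theorem of Akutagawa and Botvinnik \cite{AB}.

The closest work is \cite{WZ2}, which avoids minimizing hypersurfaces. There
$g$ is conformally rescaled, its product with $\R$ is given a density, and an
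entire graph of prescribed weighted mean curvature is constructed. The plan of
our proof is the plan of that paper. In particular, the following ideas
appear there: a graph confined by a tangent profile, a slow reparametrization
of its height, a conformal factor involving its slope, approximation by closed
manifolds with barriers, and completeness through a proper Lipschitz function.

The tangent profile comes from Gromov's $\mu$-bubbles \cite{Gromov2023}. The
scalar curvature identity for graphs, and the gradient bound that results when
the prescribed mean curvature increases with height, go back to Schoen and Yau
\cite{SY}. Related graph deformations in arbitrary dimension are used by
Brendle and Wang \cite{BW}, by Wang and Zhang \cite{WangZhang}, and in
\cite{OAI}. No theorem from these papers or from \cite{WZ1,WZ2} is assumed
below. We rely only on smoothing of Lipschitz functions and on the textbook
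elliptic theory stated in Appendix~\ref{app}.

\subsection*{Outline of the proof}

The hypothesis gives a proper function $\rho\ge1$ with $|d\rho|\le1$ and
$R_g\ge C\rho^{-2}$, where $C>(n-1)/n$. Let $H_f$ be the ordinary mean
curvature of the graph of $f$ in $(M\times\R,g+dt^2)$. For a small $\delta>0$
and a slowly increasing diffeomorphism $U$ of $\R$, we solve
\begin{equation}\label{eq:main}
 U(f)=\log\rho+\delta^{-1}\arctan(\rho H_f).
\end{equation}
The required metric is a constant multiple of
\begin{equation}\label{eq:metric}
 G=e^{-2U(f)}\bigl(1+|df|^2\bigr)^{-1/(n-1)}(g+df^2).
\end{equation}

\subsection*{The two simplifications}

First, no weights are needed. The usual bound $|A|^2\ge H^2/n$ for the second
fundamental form of a graph is too weak to give the sharp threshold. But the
conformal change leaves a spare gradient term, which controls $A$ in the
direction of steepest ascent. Cauchy--Schwarz then gives
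Lemma~\ref{lem:pointwise}, valid for every function $f$, and $(n-1)/n$ appears
as a discriminant condition. This replaces the rescaled background, the
weighted Jacobi identity and the weighted scalar curvature estimate of
\cite[Sections~2--4]{WZ2}.

Second, no local gradient estimate is needed. We fix all the approximating
closed manifolds before choosing $U$. On each of them we apply the maximum
principle, without a cutoff, to a function $P$ that dominates $|dU(f)|_G^2$.
The single conclusion $P\le1$ provides both the gradient bound for passing to
the limit and the completeness of $G$. This replaces
\cite[Proposition~3.2]{WZ2}.

\subsection*{Organization}

Section~\ref{sec:graph} bounds the scalar curvature of $G$.
Section~\ref{sec:closed} solves \eqref{eq:main} on closed manifolds, and
Section~\ref{sec:global} proves Theorem~\ref{thm:main}. Standard facts are
collected in Appendix~\ref{app}.

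\subsection*{Disclosure on AI assistance} This paper was written by an AI
system.

\section{Graph deformation}\label{sec:graph}

All computations in this section are pointwise. Let $(N^n,g)$ be a Riemannian
manifold with $n\ge3$. Norms and operators refer to $g$ unless another metric
is indicated. For $f\in C^\infty(N)$ put
\begin{gather*}
 W=\sqrt{1+|df|^2},\qquad w=\log W,\qquad Z=\nabla f/W,\qquad v=|Z|,\\
 \gamma=g+df^2,\qquad A=\nabla^2f/W,\qquad
 H=H_f=\diver Z=\operatorname{tr}_\gamma A.
\end{gather*}
Thus $\gamma$ and $A$ are the two fundamental forms of the graph of $f$. We
use the following classical identities, derived in Appendix~\ref{app}:
\begin{gather}
 v^2=|df|_\gamma^2=1-W^{-2},\qquad \Delta_\gamma f=H/W,\qquad
 dw=WA(\nabla^\gamma f,\cdot),\label{eq:basic}\\
 R_\gamma=R_g-2\Ric(Z,Z)+H^2-|A|_\gamma^2,\label{eq:gauss}\\
 \Delta_\gamma w=|dw|_\gamma^2+|A|_\gamma^2+\Ric(Z,Z)+Z(H).\label{eq:jacobi}
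\end{gather}

\begin{lemma}\label{lem:pointwise}
Every smooth function $f$ satisfies
$$
 R_\gamma+2\Delta_\gamma w-|dw|_\gamma^2
 \ge R_g+\Bigl(1+\frac{v^2}{n-1}\Bigr)H^2+2Z(H).
$$
\end{lemma}

\begin{proof}
By \eqref{eq:gauss} and \eqref{eq:jacobi}, the left side equals
$R_g+H^2+|A|_\gamma^2+|dw|_\gamma^2+2Z(H)$. Choose a $\gamma$-orthonormal basis
with $\nabla^\gamma f=ve_1$. Then $dw(e_1)^2=(W^2-1)A_{11}^2$ by
\eqref{eq:basic}, and Cauchy--Schwarz gives
$$
 |A|_\gamma^2+|dw|_\gamma^2\ge W^2A_{11}^2+\sum_{i\ge2}A_{ii}^2
 \ge\frac{H^2}{W^{-2}+n-1}=\frac{H^2}{n-v^2}\ge\frac{v^2H^2}{n-1}.
$$
The last step holds because $t(n-t)\le n-1$ for $0\le t\le1$.
\end{proof}

Fix $C>(n-1)/n$. For $0\le v\le1$ we have
$C\bigl(1+\frac{v^2}{n-1}\bigr)>\frac{n-1+v^2}{n}\ge v^2$, so the quadratic
form $Ca^2-2vab+\bigl(1+\frac{v^2}{n-1}\bigr)b^2$ is positive definite. By
compactness we can fix $\delta\in(0,\frac14]$ such that
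\begin{equation}\label{eq:delta}
 C-2v|\tau|+\Bigl(1+\frac{v^2}{n-1}\Bigr)\tau^2\ge4\delta(1+\tau^2)
 \qquad(0\le v\le1,\ \tau\in\R).
\end{equation}
Put $\ell=\pi/(2\delta)$.

\begin{definition}
A \emph{speed} is a smooth function $\eps\colon\R\to(0,1]$ with
$\eps+|\eps'|+|\eps''|\le1$. It determines an increasing diffeomorphism $U$ of
$\R$ through $U'=\eps(U)$ and $U(0)=0$.
\end{definition}

Let $\eps$ be a speed, let $\rho\ge1$ be a smooth function on $N$, and let $f$
be a smooth solution of \eqref{eq:main}. We always write $u=U(f)$ and
$\tau=\rho H$. The equation says that
\begin{equation}\label{eq:band}
 |u-\log\rho|<\ell,\qquad H=\rho^{-1}\tan\bigl(\delta(u-\log\rho)\bigr).
\end{equation}
Differentiating along $Z$, and using $Z(f)=W-W^{-1}$, we obtain
\begin{equation}\label{eq:ZH}
 Z(H)=\frac{\delta(1+\tau^2)}{\rho}\,\eps(u)\,(W-W^{-1})
      -\frac{\tau+\delta(1+\tau^2)}{\rho^2}\,Z(\rho).
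\end{equation}

\begin{proposition}\label{prop:curvature}
Suppose in addition that
$$
 |d\rho|\le1,\qquad R_g\ge C\rho^{-2},\qquad
 \eps(u)+|\eps'(u)|\le\frac{\delta}{n^3\rho}.
$$
Then the metric $G=e^{-2u}W^{-2/(n-1)}\gamma$ of \eqref{eq:metric} satisfies
$R_G\ge\delta e^{-2\ell}$.
\end{proposition}

\begin{proof}
The first term on the right of \eqref{eq:ZH} is nonnegative, and
$|Z(\rho)|\le v\le1$. Hence Lemma~\ref{lem:pointwise} and \eqref{eq:delta} give
\begin{equation}\label{eq:gain}
\begin{aligned}
 \rho^2\bigl(R_\gamma+2\Delta_\gamma w-|dw|_\gamma^2\bigr)
 &\ge C+\Bigl(1+\frac{v^2}{n-1}\Bigr)\tau^2-2v|\tau|-2\delta(1+\tau^2)\\
 &\ge2\delta(1+\tau^2).
\end{aligned}
\end{equation}
By \eqref{eq:basic}, $|du|_\gamma=\eps(u)v$ and
$\Delta_\gamma u=\eps(u)H/W+\eps(u)\eps'(u)v^2$. Since
$|\tau|\le\frac12(1+\tau^2)$ and $\delta/n^3\le\frac12$, the hypothesis on
$\eps$ yields
\begin{equation}\label{eq:loss}
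 \max\bigl\{|du|_\gamma^2,\,|\Delta_\gamma u|\bigr\}
 \le\frac{\delta(1+\tau^2)}{n^3\rho^2}.
\end{equation}
The conformal change formula and the inequality
$\frac{n-2}{n-1}|\xi+\xi'|^2\le|\xi|^2+(n-2)|\xi'|^2$ give
$$
\begin{aligned}
 e^{-2u}W^{-2/(n-1)}R_G
 &=R_\gamma+2\Delta_\gamma w+2(n-1)\Delta_\gamma u
   -\frac{n-2}{n-1}\bigl|dw+(n-1)du\bigr|_\gamma^2\\
 &\ge R_\gamma+2\Delta_\gamma w-|dw|_\gamma^2
   -2(n-1)|\Delta_\gamma u|-(n-2)(n-1)^2|du|_\gamma^2.
\end{aligned}
$$
As $2(n-1)+(n-2)(n-1)^2\le n^3$, the right side is at least $\delta\rho^{-2}$
by \eqref{eq:gain} and \eqref{eq:loss}. It remains to use $W\ge1$ and
$e^u>e^{-\ell}\rho$.
\end{proof}

\section{Closed manifolds}\label{sec:closed}

In this section $(N,g)$ is closed, $\rho\ge1$ is smooth, and $\eps$ is any
speed. Nothing is assumed about $R_g$ or $|d\rho|$.

\begin{proposition}\label{prop:existence}
Equation \eqref{eq:main} has a smooth solution on $N$.
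\end{proposition}

We need a bound for the slope and a bound for the mean curvature. Put
$$
 P=e^{2u}\eps(u)^2W,\qquad
 \kappa=\delta^{-1}\rho\,\bigl(4+|d\rho|+|\Ric|\bigr).
$$

\begin{lemma}\label{lem:slope}
Every smooth solution of \eqref{eq:main} satisfies
$\max_NP\le\max_N\bigl(e^{2u}\eps(u)\kappa\bigr)$.
\end{lemma}

\begin{proof}
We have $\log P=w+\lambda(f)$ with $\lambda=2U+2\log U'$. The derivatives
$\lambda'=2(\eps+\eps')\circ U$ and
$\lambda''=2(\eps\eps'+\eps\eps'')\circ U$ are at most $2$ in absolute value,
so \eqref{eq:basic} gives
$\Delta_\gamma(\lambda(f))\ge-2|H|-2\ge-3(1+\tau^2)$. At a maximum point of
$P$, it follows from \eqref{eq:jacobi} and \eqref{eq:ZH} that
$$
\begin{aligned}
 0\ge\Delta_\gamma\log P
 &\ge Z(H)-|\Ric|-3(1+\tau^2)\\
 &\ge(1+\tau^2)\Bigl(\frac\delta\rho\,\eps(u)(W-1)-|d\rho|-|\Ric|-3\Bigr).
\end{aligned}
$$
Here we used $\rho\ge1$ and $|\tau|+\delta(1+\tau^2)\le1+\tau^2$. Therefore
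$\eps(u)W\le\kappa$ at that point.
\end{proof}

\begin{lemma}\label{lem:mean}
Let $\zeta\colon N\to[0,1]$ be smooth and not identically zero, and set
$$
 f_c^\pm=U^{-1}(\log\rho+c\mp2\ell\zeta),\qquad
 B=\max_{\pm}\ \max_{|c|\le3\ell}\ \max_{\spt\zeta}\ \rho\,|H_{f_c^\pm}|.
$$
Every smooth solution of \eqref{eq:main} satisfies $|\tau|\le B$ on
$\{\zeta=1\}$.
\end{lemma}

\begin{proof}
Let $\zeta(x)=1$, and put $\theta=u-\log\rho$, so that $|\theta|<\ell$ and
$\tau=\tan(\delta\theta)$. Let $\theta+2\ell\zeta$ attain its maximum $c$ at
$y$. Comparison with the value at $x$ shows that $\theta(x)\le\theta(y)$ and
$\ell<c<3\ell$; in particular $\zeta(y)>0$. Now $f\le f_c^+$, with equality at
$y$. At $y$ we thus have $df=df_c^+$ and $\nabla^2f\le\nabla^2f_c^+$, whence
$H_f\le H_{f_c^+}$. So $\tau(x)\le\tau(y)\le B$. The minimum of
$\theta-2\ell\zeta$ gives $\tau(x)\ge-B$ in the same way.
\end{proof}

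\begin{proof}[Proof of Proposition~\ref{prop:existence}]
Let $I$ be the set of $\sigma\in[0,1]$ for which \eqref{eq:main}, with
$\rho^\sigma$ in place of $\rho$, has a smooth solution. Then $0\in I$, with
$f=0$. At a solution, the linearization of the equation is
$$
 \varphi\longmapsto
 \frac{\rho^\sigma}{\delta(1+\rho^{2\sigma}H^2)}
 \diver\bigl(W^{-1}\nabla^\gamma\varphi\bigr)-U'(f)\varphi.
$$
This operator is elliptic and $U'>0$, so it is an isomorphism
$C^{2,\alpha}(N)\to C^{0,\alpha}(N)$. By the implicit function theorem and
Lemma~\ref{lem:regularity}, $I$ is open. Next, \eqref{eq:band} bounds $f$,
Lemma~\ref{lem:slope} then bounds $df$, and Lemma~\ref{lem:mean} with
$\zeta\equiv1$ bounds $H_f$, all uniformly in $\sigma$. By
Lemma~\ref{lem:regularity} and Arzel\`a--Ascoli, $I$ is closed. Hence $1\in I$.
\end{proof}

\section{Global construction}\label{sec:global}

We return to the manifold $(M,g)$ of Theorem~\ref{thm:main}. The first step is
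to make the decay hypothesis hold everywhere, as in \cite[Lemma~2.1]{WZ2}.

\begin{lemma}\label{lem:rho}
There are $C>(n-1)/n$ and a smooth proper function $\rho\colon M\to[1,\infty)$
with $|d\rho|\le1$ and $R_g\ge C\rho^{-2}$ on $M$.
\end{lemma}

\begin{proof}
Choose $C>(n-1)/n$ and $\eta>0$ with $(1+\eta)^2C<\mathcal C_\infty(g)$. Since
$r$ is $1$-Lipschitz, there is a smooth $\tilde r$ with $|\tilde r-r|\le1$ and
$|d\tilde r|\le1+\eta$ \cite[Proposition~2.1]{GW}. For $a\ge2+\eta$, the
function $\rho=(\tilde r+a)/(1+\eta)$ satisfies $|d\rho|\le1$ and
$\rho\ge1+r/(1+\eta)$. So it is proper, and $R_g\ge C\rho^{-2}$ outside a
compact set independent of $a$. On that set $R_g$ has a positive minimum, and
the inequality holds once $a$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C$ and $\rho$ from Lemma~\ref{lem:rho}, and $\delta$, $\ell$ from
Section~\ref{sec:graph}.

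\smallskip
\noindent\emph{Step 1: the closed manifolds.}
For each integer $j\ge\min\rho$, pick a regular value $b>j$ of $\rho$ and let
$N_j$ be the double of $\{\rho\le b\}$. Choose any metric $g'$ on $N_j$ and a
smooth $\psi\colon N_j\to[0,1]$ that is supported in the first copy of
$\{\rho<b\}$ and equals $1$ near $D_j=\{\rho\le j\}$. Put
$$
 g_j=\psi g+(1-\psi)g',\qquad \rho_j=\psi\rho+(1-\psi)j.
$$
Then $(g_j,\rho_j)=(g,\rho)$ near $D_j$, and $\rho_j\ge j$ on
$N_j\setminus D_j$. Let $\kappa_j$ be the function $\kappa$ of
$(N_j,g_j,\rho_j)$, and define
$$
 K(s)=\sup\Bigl(\{1\}\cup
 \bigl\{\kappa_j(x): j\ge\min\rho,\ x\in N_j,\
 \log\rho_j(x)\le s+\ell\bigr\}\Bigr).
$$
This nondecreasing function is finite. Indeed, all indices $j>e^{s+\ell}$
contribute the same values, namely those of $\kappa$ on the compact set
$\{\log\rho\le s+\ell\}\subset M$.

\smallskip
\noindent\emph{Step 2: the speed.}
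The function
$$
 m(s)=\min\bigl\{1,\ \delta n^{-3}e^{-s-\ell},\ e^{-2s}/K(s)\bigr\}
$$
is positive and nonincreasing. Take $\chi\in C_c^\infty((0,1))$ with $\chi\ge0$
and $\int(\chi+|\chi'|+|\chi''|)=1$, and set
$\eps(s)=\int\chi(t-s)m(t)\,dt$. Then $\eps$ is smooth and positive, and
\begin{equation}\label{eq:speed}
 \eps+|\eps'|+|\eps''|\le m.
\end{equation}
In particular, $\eps$ is a speed.

\smallskip
\noindent\emph{Step 3: the limit.}
Proposition~\ref{prop:existence} gives a solution $f_j$ of \eqref{eq:main} on
$(N_j,g_j,\rho_j)$. Write $u_j=U(f_j)$. By \eqref{eq:band} we have
$\kappa_j\le K(u_j)$, so $e^{2u_j}\eps(u_j)\kappa_j\le1$ by \eqref{eq:speed}.
Lemma~\ref{lem:slope} now shows that each $f_j$ satisfies
\begin{equation}\label{eq:P}
 P=e^{2u}\eps(u)^2W\le1.
\end{equation}
Let $E\subset M$ be compact, and fix $\zeta\in C_c^\infty(M;[0,1])$ equal to
$1$ on $E$. For large $j$ we have $\spt\zeta\subset D_j$, and the constant $B$
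of Lemma~\ref{lem:mean} does not depend on $j$. Thus \eqref{eq:band},
\eqref{eq:P} and Lemma~\ref{lem:mean} bound $f_j$, $df_j$ and $H_{f_j}$ on $E$
uniformly. By Lemma~\ref{lem:regularity}, a subsequence converges in
$C^\infty_{\rm loc}(M)$ to a function $f$ satisfying \eqref{eq:main} and
\eqref{eq:P} on all of $M$.

\smallskip
\noindent\emph{Step 4: curvature and completeness.}
Define $G$ by \eqref{eq:metric}. Since $\rho<e^{u+\ell}$, the bound
\eqref{eq:speed} gives $\eps(u)+|\eps'(u)|\le\delta/(n^3\rho)$. Hence
$R_G\ge\delta e^{-2\ell}$ by Proposition~\ref{prop:curvature}. Since $n\ge3$,
$$
 |du|_G^2=e^{2u}W^{2/(n-1)}\eps(u)^2v^2\le P\le1.
$$
The sublevel sets of $u$ are compact because $u>\log\rho-\ell$. Closed
$G$-bounded sets are therefore compact, and $G$ is complete. The metric
$\bar g=\delta e^{-2\ell}G$ proves the theorem.
\end{proof}

\appendix
\section{Graph identities and elliptic estimates}\label{app}

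We first derive \eqref{eq:basic}--\eqref{eq:jacobi}. The formula
$\gamma^{-1}=g^{-1}-Z\otimes Z$ gives $\nabla^\gamma f=Z/W$ and
$|df|_\gamma=v$, and differentiating $w$ gives $dw=A(Z,\cdot)$. The graph has
unit normal $\nu=Z-\partial_t/W$, with second fundamental form $A$. Since
$\partial_t$ is parallel, the $\gamma$-Hessian of $f$ is $A/W$. This proves
\eqref{eq:basic}. The ambient Ricci tensor satisfies
$\overline{\Ric}(\nu,\nu)=\Ric(Z,Z)$, so \eqref{eq:gauss} is the Gauss
equation. Finally, take the $\gamma$-divergence of
$d(W^{-1})=-A(\nabla^\gamma f,\cdot)$. The Codazzi equation
$\diver_\gamma A=dH+\overline{\Ric}(\nu,\cdot)$ gives
$$
 \Delta_\gamma(W^{-1})=-W^{-1}\bigl(|A|_\gamma^2+\Ric(Z,Z)+Z(H)\bigr),
$$
which is \eqref{eq:jacobi}.

We use three standard facts from elliptic theory.
\begin{enumerate}
\item Let $f\in C^2$ solve $\partial_i\bigl(a^i(x,Df)\bigr)=b(x)$ in a ball,
where $a$ is smooth, $(\partial a^i/\partial p_k)$ is positive definite and $b$
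is continuous. Then $Df$ has a H\"older bound on each smaller ball. The
exponent and constant depend only on $a$, the balls, and bounds for $|f|$,
$|Df|$ and $|b|$ \cite[Theorem~13.1]{GT}.
\item Consider a linear uniformly elliptic equation whose coefficients and
right side are bounded in $C^{k,\alpha}$. Its uniformly bounded $C^2$ solutions
lie in $C^{k+2,\alpha}$ and are bounded in that norm on smaller balls
\cite[Theorems~6.2 and~6.17]{GT}.
\item On a closed manifold, an elliptic operator
$a^{ik}\nabla^2_{ik}+b^i\partial_i-c$ with smooth coefficients, $(a^{ik})>0$
and $c>0$ is an isomorphism $C^{2,\alpha}\to C^{0,\alpha}$. This follows from
(2), the maximum principle and the Fredholm alternative.
\end{enumerate}

\begin{lemma}\label{lem:regularity}
Fix $g$, $\delta$ and $U$. Every $C^{2,\alpha}$ solution of \eqref{eq:main} is
smooth. If $|f|+|df|+|H_f|$ is bounded on an open set $\Omega$, then all
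derivatives of $f$ are bounded on compact subsets of $\Omega$, in terms of that
bound and of bounds for $\rho$ and its derivatives.
\end{lemma}

\begin{proof}
Fact (1), applied to $\diver(\nabla f/W)=H_f$ in charts, gives interior
$C^{1,\alpha'}$ bounds for some $\alpha'>0$. By \eqref{eq:band},
$$
 \gamma^{ik}\nabla^2_{ik}f=W\rho^{-1}\tan\bigl(\delta(U(f)-\log\rho)\bigr).
$$
The bound on $H_f$ keeps the argument of the tangent away from $\pm\pi/2$. The
coefficients and the right side are therefore smooth functions of $(x,f,df)$ on
the relevant range, and repeated use of (2) proves both claims.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} K. Akutagawa and B. Botvinnik, \emph{Manifolds of positive scalar
curvature and conformal cobordism theory}, Math. Ann. \textbf{324} (2002),
817--840.

\bibitem{BGS} F. Balacheff, T. Gil Moreno de Mora Sard\`a and S. Sabourau,
\emph{Complete $3$-manifolds of positive scalar curvature with quadratic
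decay}, Math. Ann. (2025).

\bibitem{BW} S. Brendle and Y. Wang, \emph{On the spacetime positive energy
theorem in arbitrary dimension}, arXiv:2604.18561.

\bibitem{Chen} S. Chen, \emph{Optimal decay constant for complete manifolds of
positive scalar curvature with quadratic decay}, arXiv:2508.04173.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial
Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GW} R. E. Greene and H. Wu, \emph{$C^\infty$ approximations of convex,
subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ecole Norm. Sup. (4)
\textbf{12} (1979), 47--84.

\bibitem{Gromov2018} M. Gromov, \emph{Metric inequalities with scalar
curvature}, Geom. Funct. Anal. \textbf{28} (2018), 645--726.

\bibitem{Gromov2023} M. Gromov, \emph{Four lectures on scalar curvature}, in
Perspectives in Scalar Curvature, Vol.~1, World Scientific, 2023.

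\bibitem{OAI} OpenAI, \emph{Positive scalar curvature and uniform
codimension-two width}, preprint, September 2026, github.com/openai/math.

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{Proof of the positive mass
theorem.~II}, Comm. Math. Phys. \textbf{79} (1981), 231--260.

\bibitem{WangZhang} G. Wang and Y. Zhang, \emph{Stability of the Riemannian
positive mass theorem in all dimensions}, arXiv:2609.01540.

\bibitem{WZ1} Z. Wang and J. Zhu, \emph{Quadratic scalar curvature decay and
uniform positivity in dimensions four through seven}, arXiv:2609.03676.

\bibitem{WZ2} Z. Wang and J. Zhu, \emph{Uniform positive scalar curvature from
supercritical quadratic decay}, arXiv:2610.05933.

\end{thebibliography}

\end{document}
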